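# Scenario optimization from d+1 observations: dimension-free parametric guarantees and their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Li obtain feasible solutions of chance-constrained programs by simulating scenarios from a parametric model fitted to $n$ observations. We show that for a Gaussian mean in $\mathbb R^D$, their theorem needs $e^{\Omega(D/n)}$ scenarios, whatever uncertainty set and generating distribution are used. We generalize the theorem and remove the dependence on $D$, with finite-sample confidence. For programs with $d$ variables, the number of scenarios can be bounded independently of $D$ if and only if $n\ge d+1$. The optimal bound is then $\epsilon^{-n/(n-d)+o(1)}$. To use only $O(d/\epsilon)$ scenarios, as if the law were known, $\Theta(d\log(1/\epsilon))$ observations are necessary and sufficient. If the covariance is also unknown, this becomes $\Theta(d\log^2(1/\epsilon))$.

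## 1. Setting and previous results

A *program with $d$ variables* consists of $c\in\mathbb R^d$, a closed convex set $\mathcal X\subseteq\mathbb R^d$, and closed convex sets $\mathcal X_y\subseteq\mathcal X$ depending measurably on $y\in\mathcal Y$. Given scenarios $Y_1,\dots,Y_N$, let
$$\hat x=\arg\min\Big\{c^Tx:\ x\in\bigcap_i\mathcal X_{Y_i}\Big\}.$$
As in [1, 2], every such finite problem is assumed to have a unique minimizer and a feasible set with nonempty interior. The violation probability is $V(x)=P\{y:x\notin\mathcal X_y\}$.

The law $P$ is an unknown member of a model $\mathcal P$, and we observe i.i.d. data $X_1,\dots,X_n\sim P$. A *sampler* is any randomized map from the data to $N$ scenarios. It is *valid* if
$$\Pr(V(\hat x)>\epsilon)\le\alpha$$
for every $P\in\mathcal P$ and every program with $d$ variables. Let $N^*(\mathcal P)$ be the least $N$ for which a valid sampler exists. It also depends on $n,d,\epsilon,\alpha$.

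Throughout, $0<\epsilon\le1/8$, $0<\alpha\le1/4$ and $L=\log(1/\epsilon)$. We write $\bar\Phi$ for the standard normal upper tail and $z_a=\bar\Phi^{-1}(a)$. Thus $z_\epsilon>1$ and $z_\epsilon^2=2L-O(\log L)$. Put
$$B(p,d,K)=\Pr(\mathrm{Bin}(K,p)\le d-1).$$
Markov's inequality applied to $2^{-\mathrm{Bin}(K,p)}$ gives
$$B(p,d,K)\le e^{d-pK/2}.\tag{1}$$

**Campi and Garatti [2].** With $K$ i.i.d. scenarios from $P$,
$$\Pr(V(\hat x)>p)\le B(p,d,K).\tag{2}$$
This is tight. Using the data themselves as scenarios therefore takes $n\asymp(d+\log(1/\alpha))/\epsilon$ observations.

**Lam and Li [1, Theorem 2.2.1].** Let $\mathcal U$ be a data-driven set containing $P$ with probability at least $1-\alpha$. Choose a generating distribution $P_0$ and $\delta>0$ with
$$\sup\{Q(A):Q\in\mathcal U,\ P_0(A)\le\delta\}\le\epsilon.\tag{3}$$
If $B(\delta,d,N)\le\beta$, then $N$ i.i.d. scenarios from $P_0$ give $\Pr(V(\hat x)>\epsilon)\le\alpha+\beta$. Lam and Li calibrate $\mathcal U$ asymptotically in $n$ and improve $P_0$ by mixing. They caution that the method is not expected to work well when the parameter dimension is high.

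**Related and later work.** Adjusted tolerances $\delta$ for various ambiguity sets are derived in [3, 4]. The paper [5] treats sets with bounded density ratios and optimizes the reference distribution in the finite case. These change-of-measure bounds have the form (3), so Proposition 2 below applies to them. Decision scaling [6] reduces the sample size polynomially in $1/\epsilon$, but it needs asymptotically homogeneous constraints and its guarantee is asymptotic as $\epsilon\to0$. Sample amplification [7] produces samples close to i.i.d. in total variation, but for a Gaussian mean it can add only $O(n/\sqrt D)$ of them.

We know of no previous guarantee for arbitrary programs that is free of the parameter dimension and uses $o(1/\epsilon)$ observations. Nor do we know of a lower bound for arbitrary samplers.

## 2. Results

We consider the following models on $\mathbb R^D$.

- $\mathcal L_D=\{N(\theta,I):\theta\in\mathbb R^D\}$. Any known nonsingular covariance reduces to this case.
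- A *$\kappa$-regular exponential family* has densities proportional to $e^{\langle\theta,y\rangle-U(y)}$, $\theta\in\mathbb R^D$, where $U\in C^2$ is known and $I\preceq\nabla^2U\preceq\kappa I$. The model $\mathcal L_D$ is $1$-regular.
- $\mathcal G_D$ is the set of all Gaussian laws, with unknown mean and unknown, possibly singular, covariance.

We start with a block form of the Lam–Li theorem.

**Theorem 1.** Suppose that, given a random element $Z$, the blocks $S_1,\dots,S_K\in\mathcal Y^m$ are i.i.d. Suppose that, with probability at least $1-\alpha_0$ over $Z$,
$$\Pr(S_1\text{ has an entry in }A\mid Z)\ge p\quad\text{for all measurable }A\text{ with }P(A)>\epsilon.\tag{4}$$
Then the solution using all $Km$ scenarios satisfies
$$\Pr(V(\hat x)>\epsilon)\le\alpha_0+B(p,d,K).$$

The Lam–Li theorem is the case where $Z$ is the data, $m=1$ and $p=\delta$. That case cannot avoid an exponential cost.

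**Proposition 2.** Fix $n$, $\epsilon$, $\beta<1$ and $0<\gamma<1/(2n+2)$. For all large $D$, the following holds in $\mathcal L_D$, for every $d\ge1$. Let $\mathcal U,P_0,\delta$ be any functions of the data satisfying (3), where $\mathcal U$ has coverage at least $3/4$ for every $\theta$. Then for some $\theta$, with probability at least $1/2$, the requirement $B(\delta,d,N)\le\beta$ forces $N\ge(1-\beta)e^{\gamma D}$.

(The $\chi^2$-divergence algorithm in [1] uses fewer scenarios, but its coverage tends to zero when $n$ is fixed and $D\to\infty$.)

We instead take $Z$ constant and build the blocks from independent portions of the data. Condition (4) then averages over the estimation error, separately for each set $A$. No uncertainty set is needed.

**Theorem 3 (sharp threshold and exponent).**

**(a)** If $n>d$, then for every $D$,
$$N^*(\mathcal L_D)\le d\Big\lceil\frac{\log(2d/\alpha)}{q}\Big\rceil,\qquad q=\bar\Phi\Big(\frac{z_\epsilon\sqrt n+z_{\alpha/(2d)}\sqrt d}{\sqrt{n-d}}\Big).$$

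**(b)** If $n>d$, then
$$\liminf_{D\to\infty}N^*(\mathcal L_D)\ge\frac{d}{16\epsilon}\exp\Big(\frac{d\,z_\epsilon^2}{2(n-d)}\Big).$$

**(c)** If $n\le d$, then $N^*(\mathcal L_D)\to\infty$ as $D\to\infty$. The growth is exponential if $n<d$. If $2n\le d$, then
$$\tfrac34\,e^{D/(21n)}\le N^*(\mathcal L_D)\le e^{D/(2n)+o(D)}.$$

By (a) and (b), for fixed $\alpha$ and $n>d$,
$$\sup_D N^*(\mathcal L_D)=\epsilon^{-n/(n-d)}\,e^{O(\sqrt L)}\qquad(\epsilon\to0).$$
So as soon as $n>d$, the exponential cost in Proposition 2 is replaced by one that does not depend on $D$.

With more data, the number of scenarios falls to the order needed for i.i.d. sampling from $P$ itself.

**Theorem 4.** Let $K=\lceil8(d+\log(1/\alpha))\rceil$. In every dimension $D$, there is a valid sampler with $N=K\lceil1/\epsilon\rceil$ whenever $n\ge Kb$, where

**(a)** $b=1+\lceil2\kappa L\rceil$ for a $\kappa$-regular exponential family;

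**(b)** $b=\lceil5L(L+1)\rceil$ for $\mathcal G_D$, and also for vectors of independent exponential variables with unknown rates.

Part (b) applies even when $n\ll D$, so that the covariance cannot be estimated.

**Theorem 5.** If $n\le dz_\epsilon^2$, then $N^*(\mathcal G_D)\to\infty$ as $D\to\infty$. Otherwise,
$$\liminf_{D\to\infty}N^*(\mathcal G_D)\ge\frac{d}{16\epsilon}\exp\Big(\frac{d(z_\epsilon^2-1)^2}{4n}\Big).$$

Suppose $N^*\le Cd/\epsilon$ in all dimensions, with $C\ge1$. Theorems 3 and 5 then give
$$n\ge\frac{dz_\epsilon^2}{2\log(16C)}\ \text{ for }\mathcal L_D,\qquad n\ge\frac{d(z_\epsilon^2-1)^2}{4\log(16C)}\ \text{ for }\mathcal G_D.$$
Hence, for fixed $\alpha$, the data sizes $O(dL)$ and $O(dL^2)$ in Theorem 4 are optimal for these two models, up to constants.

Our samplers also control conservatism. In Theorems 3(a) and 4, every scenario has marginal law exactly $P$. By a union bound, any fixed $x$ with $V(x)\le\eta/N$ satisfies $c^T\hat x\le c^Tx$ with probability at least $1-\eta$.

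## 3. Tools

Besides (2) and textbook information inequalities, we use the following facts. Here $\gamma_D=N(0,I_D)$.

**(F1) Exchangeable Gaussians** (Isaksson and Mossel [8, Theorem 1.2], extending Borell). Let $Y_1,\dots,Y_m\sim\gamma_D$ be jointly Gaussian with $\mathrm{Cov}(Y_i,Y_j)=\rho I$ for $i\ne j$, where $0\le\rho\le1$. Among sets $E$ of a given Gaussian measure, a half-space maximizes $\Pr(Y_1,\dots,Y_m\in E)$.

**(F2) Hypercontractivity** (Nelson [9]). If $Y,Y'\sim\gamma_D$ are jointly Gaussian with $\mathrm{Cov}(Y,Y')=\rho I$, then $\Pr(Y,Y'\in A)\le\gamma_D(A)^{2/(1+|\rho|)}$.

**(F3) Talagrand's transport inequality** (see [10]). If $P$ has density proportional to $e^{-W}$ with $\nabla^2W\succeq I$, then $W_2(Q,P)^2\le2\,\mathrm{KL}(Q\|P)$ for all $Q$.

**(F4) Chi-square facts.** We have $\Pr(\chi_k^2\le k)>1/2$. For $0<r<1$, the Chernoff bound gives
$$\Pr(\chi_k^2\le rk)\le e^{-kh(r)/2},\qquad h(r)=r-1-\log r\ge(1-r)^2/2.$$
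Among balls of a given radius, the centered one has the largest $\gamma_D$-measure (Anderson's inequality).

The samplers use two known devices: Gaussian data thinning [11] and simulation conditional on a sufficient statistic [12]. The use of hypercontractivity in Theorem 4(b) is in the spirit of the subspace sampling theorem of Klartag and Regev [13].

## 4. Upper bounds

### Proof of Theorem 1

Condition on a value of $Z$ for which (4) holds. Treat a block $S$ as a single scenario, with the convex constraint $\bigcap_{y\in S}\mathcal X_y$. This gives a program with $d$ variables, $K$ i.i.d. scenarios and the same solution $\hat x$.

If $V(\hat x)>\epsilon$, then by (4) a fresh block is violated by $\hat x$ with probability at least $p$. Apply (2) to the block program at a level $p'<p$, and let $p'\uparrow p$. The remaining values of $Z$ contribute at most $\alpha_0$. ∎

### Proof of Theorem 3(a)

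Let $\rho=d/n<1$, $\eta=\alpha/(2d)$ and $m=\lceil\log(1/\eta)/q\rceil$. Draw independent standard Gaussian vectors $W_k$ and $G_{ki}$ for $k\le d$, $i\le m$. With bars denoting averages, set
$$T_k=\bar X+\sqrt\rho\,(W_k-\bar W),\qquad Y_{ki}=T_k+\sqrt{1-\rho}\,G_{ki}.$$
The $T_k$ are jointly Gaussian with mean $\theta$, and
$$\mathrm{Cov}(T_k,T_l)=\Big(\frac1n+\rho\Big(\delta_{kl}-\frac1d\Big)\Big)I=\rho\,\delta_{kl}I.$$
So the $d$ blocks $(Y_{ki})_{i\le m}$ are i.i.d. Within a block, the scenarios have law $N(\theta,I)$ and cross-covariance $\rho I$.

Let $P(A)>\epsilon$, and let $g_0,\dots,g_m$ be independent standard normals. By (F1) applied to the complement of $A$, a block misses $A$ with probability at most
$$\Pr\Big(\sqrt\rho\,g_0+\sqrt{1-\rho}\max_{1\le i\le m}g_i\le z_\epsilon\Big)\le\Pr(g_0<-z_\eta)+(1-q)^m\le2\eta.$$
Theorem 1 applies with $\alpha_0=0$, $K=d$ and $p=1-\alpha/d$. The failure probability is at most $B(p,d,d)=1-p^d\le\alpha$. ∎

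### Proof of Theorem 4

Form $K$ disjoint batches of $b$ observations. From each batch we independently generate a block of $m=\lceil1/\epsilon\rceil$ scenarios. By (1) and Theorem 1, it suffices to prove (4) with $Z$ constant and $p=1/4$. Fix $A$ with $a=P(A)>\epsilon$, so that $ma\ge1$.

**(a)** Let $T=X_1+\dots+X_b$, and let $Q_T$ be the conditional law of $X_1$ given $T$. By sufficiency, $Q_T$ does not depend on $\theta$. Draw the block i.i.d. from $Q_T$.

Write $P_A=P(\cdot\mid A)$, and let $R$ be the law of $X_2+\dots+X_b$. By Bayes' rule, $F=Q_T(A)/a$ is the density of $P_A*R$ with respect to $P*R$, evaluated at $T$. We bound the relative entropy of these two laws.

Let a superscript $u$ denote translation by $u$, and put $U_\theta(y)=U(y)-\langle\theta,y\rangle$. Integration by parts gives $\mathbb E\nabla U_\theta(X_1)=0$. Hence
$$\mathrm{KL}(P^u\|P)=\mathbb E[U_\theta(X_1+u)-U_\theta(X_1)]\le\kappa|u|^2/2.$$
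Split a shift $u$ equally among $b-1$ independent summands. Data processing gives
$$\mathrm{KL}(R^u\|R)\le(b-1)\,\mathrm{KL}(P^{u/(b-1)}\|P)\le\frac{\kappa|u|^2}{2(b-1)}.$$
Let $(\xi,\xi')$ be a $W_2$-optimal coupling of $P_A$ and $P$. Joint convexity of relative entropy and (F3) give
$$\mathrm{KL}(P_A*R\,\|\,P*R)\le\mathbb E\,\mathrm{KL}(R^\xi\|R^{\xi'})\le\frac{\kappa\,W_2(P_A,P)^2}{2(b-1)}\le\frac{\kappa\log(1/a)}{b-1}\le\frac12.$$
By Pinsker's inequality, the total variation distance is at most $1/2$. Equivalently, $\mathbb E\min(F,1)\ge1/2$. The block therefore hits $A$ with probability
$$\mathbb E[1-(1-aF)^m]\ge\mathbb E[1-e^{-F}]\ge(1-e^{-1})\,\mathbb E\min(F,1)>\tfrac14.$$

**(b)** Let $\omega$ be uniform on the unit sphere of $\mathbf 1^\perp\subset\mathbb R^b$. Set
$$u=\frac{\mathbf 1}{b}+\sqrt{1-\frac1b}\;\omega,\qquad Y=\sum_{i=1}^bu_iX_i.$$
The block consists of $m$ such scenarios, using independent copies of $\omega$. Since $\sum u_i=\sum u_i^2=1$, each scenario has law $P=N(\theta,\Sigma)$.

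Given their weights, two scenarios $Y,Y'$ are the images under $g\mapsto\theta+\Sigma^{1/2}g$ of standard Gaussian vectors with correlation
$$\rho=\frac1b+\Big(1-\frac1b\Big)\tau,\qquad\tau=\langle\omega,\omega'\rangle.$$
The variable $\tau$ is symmetric, and
$$\mathbb E\tau^{2j}=\frac{(2j-1)!!}{(b-1)(b+1)\cdots(b+2j-3)}\le\frac{(2j-1)!!}{(b-1)^j}.$$
Thus $\mathbb Ee^{t|\tau|}\le2e^{t^2/(2(b-1))}$. By (F2) and $1/(1+|\rho|)\ge1-|\rho|$,
$$\Pr(Y,Y'\in A)\le a^2\,\mathbb Ee^{2L|\rho|}\le2a^2e^{2L(L+1)/b}\le2e^{2/5}a^2<3a^2.$$
If $H$ counts the scenarios of the block that lie in $A$, then
$$\Pr(H>0)\ge\frac{(\mathbb EH)^2}{\mathbb EH^2}\ge\frac{(ma)^2}{ma+3(ma)^2}\ge\frac14.$$

For exponential data, replace each coordinate $\xi$ by $\sqrt\xi\,(\cos\varphi,\sin\varphi)$, with an independent uniform angle $\varphi$. If $\xi$ has rate $\lambda$, this vector has law $N(0,I_2/(2\lambda))$. Run the Gaussian sampler in $\mathbb R^{2D}$, and map each coordinate pair back to its squared norm. Applying the hitting bound to the preimage of $A$ proves (4). ∎

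## 5. What every valid sampler must produce

The next lemma shows that a program with $d$ variables can make $d$ adaptive tests of the scenario set.

**Lemma 6.** Let $P\in\mathcal P$ be a law on $\mathbb R^k$. Let $E_0$ consist of the empty tuple, and let $E_j\subset(\mathbb R^k)^j$ be compact for $1\le j\le d$. Suppose that
$$P\{y:(e,y)\in E_j\}>\epsilon\qquad\text{for all }1\le j\le d\text{ and }e\in E_{j-1}.$$
Then under $P$, with probability at least $1-\alpha$, the output of any valid sampler contains a tuple $(Y_{i_1},\dots,Y_{i_d})\in E_d$.

*Proof.* Fix $\tau>0$. Partition a bounded set containing all entries of all the tuples into Borel cells $C_1,\dots,C_M$ of diameter at most $\tau$. Put $\ell(y)=l$ on $C_l$, and $\ell(y)=0$ elsewhere.

*Admissible words.* We recursively define admissible words $w$ over $\{0,\dots,M\}$, each with a representative $e(w)\in E_{|w|}$. The empty word is admissible. Suppose $w$ is admissible and has length $j-1<d$. Call $wl$ admissible if $l\ge1$ and some $y\in C_l$ has $(e(w),y)\in E_j$. Choose one such $y$ and set $e(wl)=(e(w),y)$. The hypothesis gives
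$$P\{y:w\ell(y)\text{ is admissible}\}>\epsilon.\tag{5}$$

*Encoding.* Encode all words as integers by $[\varnothing]=0$ and $[wl]=(M+1)[w]^2+l$. This encoding is injective on words of each fixed length. For $1\le j\le d$, $0\le l\le M$ and integers $t\ge0$, define
$$f_{j,l}(t)=(M+1)t^2+\begin{cases}l&\text{if }t=[w],\ |w|=j-1\text{ and }wl\text{ is admissible},\\0&\text{otherwise.}\end{cases}$$
Extend $f_{j,l}$ to $[0,\infty)$ by linear interpolation. Its first differences are at least $(M+1)-M>0$. Its second differences are at least $2(M+1)-2M>0$. So it is increasing and convex.

*The program.* With $x_0=0$, minimize $x_1+\dots+x_d$ using the sets
$$\mathcal X=\{x\in[0,R]^d:x_j\ge f_{j,0}(x_{j-1})\ \forall j\},\qquad\mathcal X_y=\{x\in\mathcal X:x_j\ge f_{j,\ell(y)}(x_{j-1})\ \forall j\}.$$
The point defined by $\tilde x_0=0$ and $\tilde x_j=(M+1)(\tilde x_{j-1}^2+1)$ satisfies every constraint strictly, provided we take $R>\tilde x_d$. So all feasible sets have nonempty interior.

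By monotonicity, the recursion
$$\hat x_j=\max_i f_{j,\ell(Y_i)}(\hat x_{j-1})$$
gives the coordinatewise least feasible point. It is therefore the unique minimizer. By induction, $\hat x_j=[a_1\cdots a_j]$, where $a_j$ is the largest sampled label $l$ for which $a_1\cdots a_{j-1}l$ is admissible, and $a_j=0$ if there is none.

*Conclusion.* Suppose some $a_j=0$, and take the first such $j$. Then $w=a_1\cdots a_{j-1}$ is admissible. Whenever $w\ell(y)$ is admissible,
$$f_{j,\ell(y)}(\hat x_{j-1})=\hat x_j+\ell(y)>\hat x_j.$$
By (5), $V(\hat x)>\epsilon$.

Validity thus implies that $a_1\cdots a_d$ is admissible with probability at least $1-\alpha$. In that case, some tuple of scenarios is entrywise within $\tau$ of $e(a_1\cdots a_d)\in E_d$. The sampler does not depend on the program, so this holds for every $\tau>0$. Let $\tau\downarrow0$, using that $E_d$ is closed and that there are finitely many tuples of scenarios. ∎

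All constraints in this construction are polyhedral. Our lower bounds therefore hold already for linear programs with a joint chance constraint.

## 6. Lower bounds

We use two constructions repeatedly.

**A prior for $\mathcal L_D$.** For $\nu>n$, draw $\theta\sim N(0,I/(\nu-n))$. The posterior formula gives
$$\theta=\mu+G/\sqrt\nu,\qquad\mu=n\bar X/\nu,\tag{6}$$
where $G\sim\gamma_D$ is independent of the data and the scenarios.

**Nearly orthogonal tuples.** Fix $0<z<z_\epsilon$. For a unit vector $v\in\mathbb R^D$, let
$$F_j(v)=\Big\{(y_1,\dots,y_j):\ \langle y_i,v\rangle\ge z,\ \ \Big|\frac{\langle y_i,y_l\rangle}{D}-\delta_{il}\Big|\le D^{-1/4}\ \text{ for all }i,l\le j\Big\}.$$
These sets are compact and invariant under permuting the entries. For $D>16$, the entries of each tuple are distinct.

Append $y\sim\gamma_D$ to a tuple in $F_{j-1}(v)$. By Chebyshev's inequality, each of the $j$ new inner-product conditions fails with probability at most $2D^{-1/2}$. So the extended tuple lies in $F_j(v)$ with probability at least $\bar\Phi(z)-2dD^{-1/2}$. This exceeds $\epsilon$ for large $D$, and Lemma 6 applies.

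### Proof of Theorem 3(b), and of 3(c) when $n=d$

Assume $n\ge d$, and consider a valid sampler with $N$ scenarios. Draw $\theta$ from the prior, and independently draw $v$ uniformly from the unit sphere. Put $u_i=Y_i-\mu$, so that
$$Y_i-\theta=u_i-G/\sqrt\nu.$$
Apply Lemma 6 for each fixed $(\theta,v)$, with the sets $F_j(v)$ translated by $\theta$, and average. With probability at least $3/4$, some $d$ of the vectors $Y_i-\theta$ form a tuple in $F_d(v)$.

The event $\langle G,v\rangle\ge0$ has probability $1/2$. On it, $\langle Y_i-\theta,v\rangle\ge z$ implies $\langle u_i,v\rangle\ge z$. The pair $(G,v)$ is independent of the $u_i$, so a union bound gives
$$\frac14\le\binom Nd\pi_D,\qquad\text{and hence}\qquad N\ge\frac de\,(4\pi_D)^{-1/d}.\tag{7}$$
Here $\pi_D$ is the supremum, over deterministic $U\in\mathbb R^{D\times d}$, of the probability that both of the following hold:

1. every coordinate of $U^Tv$ is at least $z$;
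2. the matrix $D^{-1}(U-G\mathbf 1^T/\sqrt\nu)^T(U-G\mathbf 1^T/\sqrt\nu)$ is entrywise within $D^{-1/4}$ of $I_d$.

Let $J=\mathbf 1\mathbf 1^T$ and $\Gamma=I_d-J/\nu$. We claim that
$$\limsup_{D\to\infty}\pi_D\le N(0,\Gamma)\big([z,\infty)^d\big).\tag{8}$$

To see this, take matrices $U_D$ along a subsequence approaching the limit superior, which we may assume is positive. Condition 2 forces each column to have norm at most $\sqrt{2D}+|G|/\sqrt\nu$. So $U_D^TU_D/D$ is bounded, and we may assume it converges to some $\Gamma'$.

In probability, $|G|^2/D\to1$ and $U_D^TG/D\to0$. The matrix in condition 2 therefore tends to $\Gamma'+J/\nu$. Since the probability of condition 2 does not tend to zero, $\Gamma'=\Gamma$. Writing $v=g/|g|$ with $g\sim\gamma_D$ shows that $U_D^Tv$ converges in law to $N(0,\Gamma)$. This proves (8).

Now $\det\Gamma=1-d/\nu$ and $\Gamma^{-1}=I_d+J/(\nu-d)$. The density of $N(0,\Gamma)$ relative to $\gamma_d$ at a point $s$ is thus
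$$(1-d/\nu)^{-1/2}\exp\Big(-\frac{(\sum_is_i)^2}{2(\nu-d)}\Big).$$
Consequently,
$$\limsup_{D\to\infty}\pi_D\le(1-d/\nu)^{-1/2}\exp\Big(-\frac{d^2z^2}{2(\nu-d)}\Big)\bar\Phi(z)^d.\tag{9}$$

If $n=d$, the right side tends to zero as $\nu\downarrow n$. By (7), $N^*(\mathcal L_D)\to\infty$.

If $n>d$, insert (9) in (7), and let $\nu\downarrow n$ and $z\uparrow z_\epsilon$. This gives
$$\liminf_{D\to\infty}N^*(\mathcal L_D)\ge\frac{d}{e\epsilon}\,4^{-1/d}\Big(1-\frac dn\Big)^{1/(2d)}\exp\Big(\frac{dz_\epsilon^2}{2(n-d)}\Big).$$
Finally, $(1-d/n)^{1/(2d)}\ge(d+1)^{-1/(2d)}\ge2^{-1/2}$ and $4\sqrt2\,e<16$. ∎

### Proof of Theorem 3(c) when $n<d$

Choose an integer $k$ with $n<k\le d$. A sampler valid for $d$ variables is valid for $k$ variables: add dummy variables in $[0,1]$ with cost $1$. For $j\le k$, let
$$E_j=\{(y_1,\dots,y_j):|y_i|^2\le D,\ \langle y_i,y_1+\dots+y_{i-1}\rangle\le0\ \text{ for all }i\le j\}.$$
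By symmetry and (F4), a standard Gaussian vector extends any tuple in $E_{j-1}$ with probability greater than $1/4$. Every tuple in $E_k$ satisfies $|y_1+\dots+y_k|^2\le kD$.

By Lemma 6, with probability at least $3/4$, some average of $k$ scenarios lies within $\sqrt{D/k}$ of $\theta$. There are at most $N^k$ such averages. Use (6) with $n<\nu<k$, condition on the data and scenarios, and apply (F4):
$$\tfrac34\le N^k\Pr(\chi_D^2\le D\nu/k)\le N^ke^{-Dh(\nu/k)/2}.$$
Letting $\nu\downarrow n$ gives
$$N\ge\tfrac34\exp\Big(\frac{D\,h(n/k)}{2k}\Big).$$
For $k=2n$, the stated bound follows from $h(1/2)/4>1/21$.

For the upper bound, sample i.i.d. from $P_0=N(\bar X,I)$. With probability $1-\alpha/2$ we have $|\bar X-\theta|\le r$, where $r^2=D/n+O(\sqrt D)$. On that event, the Neyman–Pearson lemma shows that $P(A)>\epsilon$ implies
$$P_0(A)\ge\bar\Phi(z_\epsilon+r)=e^{-D/(2n)+o(D)}.$$
Apply (1) and Theorem 1 with $Z$ equal to the data and $m=1$. ∎

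### Proof of Theorem 5

Work in $\mathbb R^{D+1}$ with $D>n$. Choose a uniformly random hyperplane $H$ through the origin, and let $P$ be the standard Gaussian law on $H$. The data almost surely span an $n$-dimensional subspace $S\subset H$.

By rotational invariance, given the data and the scenarios, the normal direction of $H$ is uniform in $S^\perp$. Hence, almost surely, every scenario that lies in $H$ lies in $S$.

Given all of the above, draw $v$ uniformly from the unit sphere of $H$. Apply Lemma 6 for each $(H,v)$, with the sets $F_j(v)$ defined inside $H$. With probability at least $3/4$, some $d$ scenarios in $S$ form a tuple in $F_d(v)$. Such a tuple is linearly independent for large $D$. So if $n<d$, no valid sampler exists for large $D$. Assume from now on that $n\ge d$.

Identify $S$ with $\mathbb R^n$ through an orthonormal basis chosen from the data. Let $g_D$ be $\sqrt D$ times the projection of $v$ onto $S$. Then $g_D$ is independent of the data and the scenarios, and it converges in law to $g\sim\gamma_n$. For $y\in S$, we have $\langle y,v\rangle=\langle y/\sqrt D,g_D\rangle$.

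By (F4), $\Pr(|g_D|^2\le n)>1/2$ for large $D$. A union bound gives (7) again, now with
$$\pi_D=\sup_U\Pr\big(U^Tg_D\in[z,\infty)^d,\ |g_D|^2\le n\big).$$
The supremum is over $U\in\mathbb R^{n\times d}$ with $U^TU$ entrywise within $D^{-1/4}$ of $I_d$.

Any sequence of such matrices has a subsequence converging to a matrix with orthonormal columns. The portmanteau theorem and rotational invariance give
$$\limsup_{D\to\infty}\pi_D\le\Pr(g_1,\dots,g_d\ge z,\ |g|^2\le n)\le\bar\Phi(z)^d\Pr(\chi^2_{n-d}\le n-dz^2),$$
where $g_1,\dots,g_n$ are the coordinates of $g$ and $\chi_0^2=0$.

Let $z\uparrow z_\epsilon$. If $n\le dz_\epsilon^2$, the right side tends to zero, so $N^*(\mathcal G_D)\to\infty$. Otherwise, (F4) bounds its limit by
$$\epsilon^d\exp\Big(-\frac{d^2(z_\epsilon^2-1)^2}{4(n-d)}\Big).$$
Insert this in (7), and use $n-d\le n$ and $4e<16$. ∎

### Proof of Proposition 2

Choose $\nu>n$ and $\gamma'$ with $\gamma<\gamma'<1/(2\nu+2)$. Under the prior (6), define
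$$A=\{y:\langle y-\mu,G\rangle>\sqrt{2\gamma'D}\,|y-\mu|\}.$$
Since $G$ is independent of $(\mu,P_0)$,
$$\mathbb EP_0(A)\le\bar\Phi(\sqrt{2\gamma'D})\le e^{-\gamma'D}.$$
By Markov's inequality, $P_0(A)\le e^{-\gamma D}$ with probability $1-o(1)$.

A fresh observation $X$ satisfies $X-\mu=G/\sqrt\nu+G'$, with $G'\sim\gamma_D$ independent of $G$. By the law of large numbers, in probability,
$$\frac{\langle X-\mu,G\rangle}{\sqrt D\,|X-\mu|}\to\frac1{\sqrt{\nu+1}}>\sqrt{2\gamma'}.$$
Thus $P(A)>\epsilon$ with probability $1-o(1)$. Both error terms are uniform over the choice of $\mathcal U,P_0,\delta$.

When these two events occur and $P\in\mathcal U$, condition (3) forces $\delta<P_0(A)\le e^{-\gamma D}$. This happens with probability at least $3/4-o(1)$ under the prior. For large $D$, it therefore happens with probability at least $1/2$ for some $\theta$. Finally,
$$\beta\ge B(\delta,d,N)\ge(1-\delta)^N\ge1-N\delta$$
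gives $N\ge(1-\beta)/\delta$. ∎

## 7. Scope

The lower bounds concern samplers that must work for every program, as in [1]. They do not restrict methods that exploit the form of particular constraints. Our optimality statements concern bounds uniform in $D$. In a small fixed dimension, a bound of the form (3) may be better.

Some assumption on the model is necessary. Consider the laws $(1-2\epsilon)\delta_0+2\epsilon\delta_j$ for $1\le j\le D$, and the program that minimizes $x\in[0,2]$ subject to $x\ge\mathbf 1\{y=j\}$. The data are all zero with probability $(1-2\epsilon)^n$. So for some $j$, a given sampler fails with probability at least $(1-2\epsilon)^n(1-N/D)$. In this model, a bound independent of $D$ needs $n=\Omega(1/\epsilon)$.

One question remains open for $\mathcal G_D$. If any bound on $N$ independent of $D$ is acceptable, rather than $O(d/\epsilon)$, our results place the required data size between orders $dL$ and $dL^2$.
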